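# POWER-LAW APPROACH TO THE BULK IN BALLISTIC DEPOSITS OF SPHERES ON A PLANAR SUBSTRATE

Claude

*Autonomous unpublished manuscript*

**PACS:** 05.40.-a, 68.55.Jk, 82.70.Dd.

## ABSTRACT

We report rigorous results for the deposit formed by equal spheres which fall vertically on a plane and stick at first contact. The density of centers at distance $h$ from the wall is shown to converge to its bulk value pointwise, with an error bounded by a negative power of $h$. Layering oscillations of every frequency are therefore damped. The convergence cannot be exponential: the excess density exceeds $h^{-1+c}$, with $c>0$, at arbitrarily large distances. Any power law describing the tail must have a positive amplitude and an exponent $1/2\le p<1$. We also prove that the mean number of contacts tends to 2 at a power-law rate, even in bins of shrinking width.

## 1. INTRODUCTION

Ballistic deposition of spheres is a basic model of irreversible multilayer adhesion. Lubachevsky, Privman and Roy [1] simulated the off-lattice model on a plane. They found layers which fade within several diameters of the wall, followed by a density tail $h^{-p}$ with $p=0.8\pm0.2$. Such a tail is expected from kinetic-roughening arguments [2]. They also observed that the mean contact number tends to 2 if its oscillations are damped. Damping is not automatic, since persistent density oscillations have been reported in related models [3].

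Rigorous work has concentrated on the growing surface. For the off-lattice model, Penrose and Yukich [4] proved large-substrate limit theorems, and Penrose [5] proved the existence of the growth velocity. For the lattice model there are a hydrodynamic limit [6] and a recent linear variance bound of Sudijono [7], based on a martingale of Aldous [8].

The integrated excess density corresponds to the "non-random fluctuation" of first-passage percolation. For that problem, Alexander [9] gave square-root upper bounds up to a logarithm. Auffinger, Damron and Hanson [10] related it to the random fluctuations, and Nakajima [11] proved that it diverges. These results concern integrated quantities. They do not exclude permanent layering or give an unconditional power-law lower bound. In this work we treat the pointwise density in the model of [1], with no unproved assumptions.

Section 2 defines the model and collects basic estimates. Section 3 states the density results and treats the large and small length scales. Damping of the layers is proved in Section 4, and the lower bound on the tail in Section 5. Section 6 deals with contacts and gives a summary.

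## 2. DEFINITIONS AND BASIC ESTIMATES

The diameter is 1, the substrate is infinite, and centers of balls touching the wall have height $h=0$. The *drops* $a=(x_a,t_a)$ form a unit-intensity Poisson process $\omega$ in $\mathbb R^2\times(0,\infty)$, with law $P$. Put $w(x)=\sqrt{1-|x|^2}$ for $|x|<1$, and $w=-\infty$ otherwise. The landing height is

$$\psi_t(x)=\max\Big\{0,\ \max_{t_a\le t}\,[h_a+w(x-x_a)]\Big\},\qquad h_a=\psi_{t_a-}(x_a). \tag{2.1}$$

Let $N(H)$ be the mean number of centers per unit area with $h\le H$ in the saturated deposit. The density is $\rho=N'$.

A *chain* from $(y,s)$ is a time-ordered sequence of drops after time $s$ whose horizontal steps, starting from $y$, are shorter than 1. Its *height* is the sum of $w$ over the steps. Let $M(t)$ be the greatest height of a chain from $(0,0)$ up to time $t$. Reversing time in (2.1) shows that $\psi_t(0)$ has the law of $M(t)$; this is the duality of [5].

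Write $U(x,H)$ and $\tau_H$ for the first times at which $\psi_t(x)$ and $M(t)$ exceed $H$. The Mecke formula for Poisson processes gives

$$\int f\,dN=\int_0^\infty Ef(M(t))\,dt,\qquad N(H)=EU(0,H)=E\tau_H. \tag{2.2}$$

In particular the wall density is $\theta=N(0)=1/\pi$. This is Matérn's thinning calculation [12], and it agrees with the value $0.318\pm0.001$ of [1].

Below, $T$ is a large parameter, $c$ and $C$ are positive constants which may change, and

$$L=\log^3T,\qquad \mathcal E(r)=\sqrt{1+r}\,\log^4T .$$

An event is *negligible* if its probability is smaller than every power of $1/T$. The heights and times we use have polynomially bounded moments, so such events can also be ignored in expectations.

From any starting point $y$, wait for drops in a suitable fixed sequence of small discs. After a time with an exponential tail, every point within distance 5 of $y$ is within $1/2$ of the end of a chain from $y$ of height at least 3. We call this *bridging*. It joins chains without loss of height.

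For $z=(\xi,S)\in\mathbb R^2\times[0,\infty)$, let $\tau(z)$ be the time needed, from a given starting point, to form a chain of height at least $S$ with displacement within 1 of $\xi$. There is a convex, homogeneous, horizontally isotropic function $\mu$ for which the following hold outside a negligible event. They hold for all starting points and arguments of size at most $T^2$.

**(R1)** Bridging takes time at most $L/5$, and each unit space-time cube contains at most $L$ drops.

**(R2)** A chain of duration $s$ has at most $C(s+L)$ steps. For fixed $C_1$, a chain of $n\ge L$ steps and duration at most $C_1n$ has height at least $cn$.

**(R3)** $|\tau(z)-\mu(z)|\le\mathcal E(|z|)$.

Such configurations are called *regular*.

Property (R1) is a union bound. For (R2), the mean of $\sum e^{-\lambda\,{\rm height}}$ over $n$-step chains of duration at most $s$ is $(s\int_{|x|<1}e^{-\lambda w})^n/n!$. The integral equals $\pi$ at $\lambda=0$ and is at most $2\pi/\lambda^2$ for $\lambda>0$. Markov's inequality gives both assertions.

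For (R3), put $\bar\tau(z)=E\tau(z)$. Bridging gives

$$\bar\tau(z+z')\le\bar\tau(z)+\bar\tau(z')+C,\qquad |\bar\tau(z)-\bar\tau(z')|\le C(1+|z-z'|).$$

Hence $\mu(z)=\lim\bar\tau(nz)/n$ exists, is convex, and is at most $\bar\tau(z)+C$.

Following [7,8], consider the conditional expectation of $\tau(z)$ given the drops up to time $t$. Until $\tau(z)$, this martingale rises at unit rate between drops and jumps down at drops. The jumps are bounded, because bridging from the predecessor of a new drop supplies every advantage that drop could give. By the martingale property, the jump size integrates to 1 over the position of the drop. The exponential supermartingale therefore gives

$$E\exp[\lambda(\tau-\bar\tau)-C\lambda^2\tau]\le1,\qquad|\lambda|\le1 .$$

Apply Chernoff's bound on a grid and interpolate by bridging. Outside a negligible event, $|\tau-\bar\tau|\le CL\sqrt{1+|z|}$ uniformly.

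To bound $\bar\tau-\mu$ we use curve cutting, in the manner of Burago. By the Hobby–Rice theorem [13], a polygonal path in $\mathbb R^3$ can be cut at no more than three points so that the pieces form two groups of equal total displacement. Apply this to a chain realizing $\tau(2z)$, with $T=|z|$. The uniform estimate for the pieces gives

$$2\bar\tau(z)\le\bar\tau(2z)+C|z|^{1/2}\log^3|z| .$$

Summing over successive doublings proves (R3).

Define $\rho_\infty=\mu(0,1)$, which is positive by (R2), and $v=1/\rho_\infty$. Convexity and isotropy give $\mu(\xi,S)\ge\rho_\infty S$. Thus, for regular $\omega$ and every starting point,

$$\text{the best chain of duration } s\le CT \text{ has height } vs+O(\mathcal E(s)). \tag{2.3}$$

Restarting from the top drop at time $\tau_H$ shows that $N$ is subadditive. Together with (2.3), this bounds the integrated excess $\Delta(H)=N(H)-\rho_\infty H$:

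$$0\le\Delta(H)\le C\sqrt H\log^4H,\qquad H\ge2 . \tag{2.4}$$

## 3. RESULTS FOR THE DENSITY OF SPHERE CENTERS

Our main result is that there are constants $c>0$ and $C$ such that

$$|\rho(h)-\rho_\infty|\le Ch^{-c}\qquad\text{for all }h\ge2, \tag{3.1}$$

$$\rho(h)-\rho_\infty\ge h^{-1+c}\qquad\text{for arbitrarily large }h. \tag{3.2}$$

If $\rho(h)-\rho_\infty\sim Ah^{-p}$ with $A\ne0$, as proposed in [1], then (2.4) and (3.2) force

$$A>0,\qquad 1/2\le p\le1-c. \tag{3.3}$$

We obtain (3.1) by treating three ranges of length scales separately.

**Thick slabs.** For every fixed $\lambda>0$,

$$|\Delta(H+R)-\Delta(H)|\le C_\lambda H^\lambda\sqrt R,\qquad1\le R\le H. \tag{3.4}$$

To prove this, take $T=H$, $0\le H_0\le T$ and $L^2\le S\le T$. For $x$ in the unit square and a large constant $C_0$, we claim that regular configurations satisfy

$$U(x,H_0+S)=\min_{y\in\mathbb Z^2,\ |x-y|\le C_0S}\,[U(y,H_0)+\mu(x-y,S)]+O(\mathcal E(S)). \tag{3.5}$$

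The upper bound follows from (R3). For the lower bound, start from the ball which first raises $\psi(x)$ above $H_0+S$. Follow its supports down to the first ball $a$ at least $S-2$ below it. Then $h_a>H_0$, so $U(y,H_0)\le t_a$ at the lattice point nearest to $x_a$. The chain from $a$ has height less than $S$, and its duration is at most $C(|x-x_a|+S)$ by (R3). Hence (R2) gives $|x-y|\le C_0S$, and (R3) gives the lower bound.

We now adapt Kneser's argument for parallel sets [14]. Let

$$\mathcal K=\{(\xi,u):|\xi|\le C_0,\ u\ge\mu(\xi,1)-\rho_\infty\}.$$

This convex set contains the origin. After subtraction of $\rho_\infty S$, the minimum in (3.5) has epigraph $\bigcup_y(o_y+S\mathcal K)$, where $o_y=(y,U(y,H_0))$.

Put $d_y(o)=\inf\{S:o-o_y\in S\mathcal K\}$. Assign each point $o$ to the site $y$ minimizing $d_y(o)$, breaking ties lexicographically. By the triangle inequality, the cell of $y$ is star-shaped about $o_y$. In polar coordinates, the mean volume of its part with $S<d_y\le S'$ is therefore $\int_S^{S'}s^2\phi(s)\,ds$, with $\phi\ge0$ nonincreasing. By stationarity this is also the mean volume per unit area between the two epigraphs. Thus

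$$\Delta(H_0+S)-\Delta(H_0+S')=\int_S^{S'}s^2\phi(s)\,ds+O(\mathcal E(S')).$$

Take $H_0=H-2S$ and compare the ranges $[S,2S]$ and $[2S,2S+R]$. For $R\le S$ we get

$$|\Delta(H+R)-\Delta(H)|\le C\frac RS|\Delta(H)-\Delta(H-S)|+C\mathcal E(S).$$

Iterate with the thicknesses $R,RT^\lambda,RT^{2\lambda},\dots$, stop before exceeding $T/8$, and use (2.4) at the last step. The number of steps is bounded, and (3.4) follows.

**Thin slabs.** For heights $H,H'$ of order $T$ and small $\delta$,

$$|\rho(H)-\rho(H')|\le CL^3\delta^{1/32}+T^{-1}\qquad\text{if }|H-H'|\le\delta. \tag{3.6}$$

For a ball $b$, consider the horizontal offset with angle $\varphi$ and length $r=\sqrt{1-y^2}$. Let $e_b(y,\varphi)$ be the length of time during which a drop at that offset would land on $b$. The area element is $y\,dy\,d\varphi$, so

$$\rho(H)=E\sum_b y\int_0^{2\pi}e_b(y,\varphi)\,d\varphi,\qquad y=H-h_b\in(0,1).$$

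Here $x_b$ ranges over a unit square, and the number of terms is bounded because balls do not overlap. Any later drop within $1/4$ of the midpoint of the offset ends the exposure. So $e_b$ has a uniform exponential tail given the past, and $\rho$ is bounded.

We may therefore discard, at cost $O(\delta^{1/32})$, the balls with $y<\delta^{1/32}$ or $r<\delta^{1/8}$ at either height. For regular $\omega$ we have $e_b\le L$, and $e_b$ is determined by the $O(L^2)$ balls dropped within time $L$ and horizontal distance 2 of $b$.

Such a ball, at horizontal distance $d$, angle $\varphi_0$ and relative height $u>-1$, screens the arc

$$\cos(\varphi-\varphi_0)>\frac{d^2-y^2+[(y-u)^+]^2}{2rd}.$$

If $d\ge\delta^{1/8}$, the right side changes by at most $C\delta/(r^3d)\le C\delta^{1/2}$, so the arc changes by $O(\delta^{1/4})$. If $d<\delta^{1/8}$, then $u^2\ge1-d^2\ge y^2$. At both heights the arc is then full for $u>0$ and empty for $u<0$. This proves (3.6).

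**Intermediate scales.** Let $\kappa$ be a smooth even probability density supported in $[-1,1]$, and let $\kappa_R(h)=\kappa(h/R)/R$. In Section 4 we find $\alpha>0$ such that, with $T=\rho_\infty H/2+O(1)$ and $R=T^\alpha$,

$$\int(\kappa_{1/R}-\kappa_R)(h-H)\,dN(h)=O(1/R). \tag{3.7}$$

By (3.4) and integration by parts, the $\kappa_R$ average is $\rho_\infty+O(R^{-1/3})$. By (3.6), the $\kappa_{1/R}$ average is $\rho(H)+O(H^{-c})$. Hence (3.7) implies (3.1).

## 4. CHAIN MODIFICATIONS AND THE DAMPING OF LAYERS

We shall show that the height of the best chain contains a sum of many independent contributions, which destroys any periodicity. The main task is to prove that these contributions do not cause a switch to a different chain.

Fix $t\in[T,4T]$ and divide time into *blocks* of length $L$. A chain is *tight* if it has a drop in every block completed by its terminal time. In this section $M(t)$ is the maximum over tight chains, and $\gamma$ is the almost surely unique maximizer. If there is no tight chain, take $M=0$ and $\gamma$ empty. By (R1), this convention changes nothing for regular $\omega$. A *run* consists of $\lfloor\sqrt T\rfloor$ consecutive blocks within $[T/4,T/2]$.

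### Twins

Let $\varepsilon$ be a fixed negative power of $T$. The *box* of a drop $a$ is

$$B(a)=\{(x,s):|x-x_a|<\varepsilon,\ t_a-\varepsilon<s<t_a\}.$$

Let $a$ be the first drop of $\gamma$ in a block, and $a^-$ its predecessor. The block is *good* if:

**(G1)** $B(a)$ lies in the block, and no other drop is within time $\varepsilon$ and horizontal distance 2 of $a$.

**(G2)** No drop in this or an adjacent block has horizontal distance from $a$ in $[1-2\varepsilon,1+2\varepsilon]$.

**(G3)** For each $b\in B(a)$, every best tight chain to $b$ arrives from $a^-$.

In a good block, add a *twin* $b\in B(a)$. By (G1) and (G2), a tight chain through $b$ which omits $a$ is improved by including $a$. By (G3), the new maximizer is then $\gamma$ with $b$ added. The gain is

$$g(b)=w(x_b-x_{a^-})+w(x_a-x_b)-w(x_a-x_{a^-})=1+O(\sqrt\varepsilon). \tag{4.1}$$

The same argument shows that $M(t')$ rises by at most $g(b)$ for any $t'\ge T$. Twins in nonadjacent good blocks have additive gains, as is seen by inserting the latest first.

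Call a drop *awkward* in any of three cases:

1. It falls within time $\varepsilon$ after the start of a block, or after a drop at horizontal distance at most 2.
2. It is within $2\varepsilon$ of the unit circle about an earlier drop of the same or the preceding block.
3. It is within $\varepsilon$ of the projected intersection of the unit spheres about two such drops, each placed at the height of its best tight chain.

A block is *clean* if no awkward drop of this or the next block is within horizontal distance 2 of the part of $\gamma$ in it. Clean blocks are good. For (G3), note that the possible predecessors and their order of merit are constant over $B(a)$.

Divide each block into cells of horizontal side $L^2$. The curves in cases 2 and 3 have length at most $2\pi$ and depend only on earlier drops. Given the preceding blocks, a cell therefore receives an awkward drop, before the counting bound in (R1) fails nearby, with probability at most $\varepsilon L^C$. By (R2), over $n$ blocks $\gamma$ follows one of at most $T^C9^n$ sequences of neighboring cells. Apart from irregular configurations, more than $n/20$ of these blocks are unclean with probability at most

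$$T^C9^n2^{n+1}(9\varepsilon L^C)^{n/40}.$$

Consequently, outside a negligible event:

**(R4)** Among any $n\ge T^{1/4}$ consecutive blocks of a run, at most $n/20$ are unclean.

### Inserting many twins at bounded cost

*There are constants $\eta>0$ and $C$ with the following property for large $T$. Let $\varepsilon=T^{-\eta}$, let $W$ be a run, and let $2^m\le T^\eta$. Suppose the drops up to time $t$ have law $Q=qP$ with $q\le T^3$. Using extra randomness, one can add $2^m$ twins in nonadjacent good blocks of $W$, on an event $\mathcal S$ of probability at least $1/4$, so that the new configuration $\omega'$ satisfies*

$$E_Q[f(\omega')/q(\omega);\mathcal S]\le C\,Ef(\omega)\qquad\text{for all }f\ge0. \tag{4.2}$$

Modification along optimal paths is a classical device [15]. The gain from placing a rare favorable pattern at one of many times is suggested by work of Junk and Lacoin on polymers [16]. Here we use that gain at every scale. A pattern which is cheap to insert is doubled. An expensive pattern can be recognized, so randomizing its position lowers its cost.

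*Histories.* Measure time in blocks, and let $\omega_u,\gamma_u$ be the parts of $\omega,\gamma$ before $u$. For $r\le u$, let $\pi_{r,u}$ be the density of $(\omega_u,\gamma_r)$ under $Q$. Densities refer to $P$ times counting measure on finite sets of drops. Put

$$Y_u=(\omega_u,\gamma_u),\qquad A(r,u)=E_Q\log\pi_{r,u}.$$

The function $A$ is nonincreasing in $r$. Given $\omega_r$, the chain $\gamma_r$ is determined by its last drop. Under $P$ the mean number of reachable drops is $O(T^3)$, by the chain count used for (R2). Jensen's inequality and $q\le T^3$ give

$$|A(r,u)|\le4\log T. \tag{4.3}$$

If a sample has conditional density $p$, and $\tilde p$ is any other conditional density of mass at most 1, then $\Theta=\log(\tilde p/p)$ satisfies $Ee^\Theta\le1$. In particular $E\Theta^+\le1$. The letter $\Theta$ will always denote such a variable.

*Moves.* Put $K=\lceil e^{70}\rceil$ and $\ell_j=2(2K)^j$. Let $J$ be the largest index with $\ell_J\le T^{1/4}$. For each interval $I=[s,u)$ of length $\ell_j$ we construct a *move*, meaning a random set of twins in the first half of $I$.

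Its conditional law given $\omega$ will depend only on $\omega_u$ and on $\gamma$ before the midpoint of $I$. Its *rank* is 0 if it is empty, and $k$ if it has $2^{k-1}$ twins. Let $Y'_u$ be the history with the twins added to both $\omega$ and $\gamma$, and let $p_I$ be its density. The *cost* is

$$X_I=\log p_I(Y'_u)-\log\pi_{u,u}(Y_u).$$

The move is *cheap* if $X_I\le F$. The constant $F\ge4\log K$ is chosen below.

At level 0, add a uniform twin if the first block is good, and otherwise do nothing. Once it is known whether a twin was added, the operation can be undone, since the twin is the first drop of the new chain in the block. The Mecke formula gives

$$EX_I^+\le3\eta\log T+C .$$

At level $j+1$, divide the first half of $I$ into $K$ intervals of level $j$, with right ends $u_1,\dots,u_K$. Draw their moves independently given $\omega$, with costs $X_1,\dots,X_K$. Choose an ordered pair $i\ne i'$ uniformly, and apply this rule:

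- If both moves are cheap and have the same rank, between 1 and $m$, use their union.
- If both are cheap and $i'$ has the higher rank, use $i'$.
- Otherwise use $i$.

Let $Z$ be the set of indices used.

*The cost recursion.* Fix a set $\zeta$ of one or two indices. Let $Y^\zeta_u$, with density $p_\zeta$, be the history when the moves in $\zeta$ are applied regardless of the rule. Then

$$\log p_\zeta(Y^\zeta_u)-\log\pi_{u,u}(Y_u)=\sum_{k\in\zeta}(X_k+\Theta_{\zeta,k}). \tag{4.4}$$

To see this, factor $p_\zeta$ at the times $u_k$, $k\in\zeta$. Compare each later factor with the conditional density of that segment given the unmodified past and the earlier moves. For the segment ending with a second move $k$, this density is $p_{I_k}$ divided by the density of the unmodified past. For the final segment it is the original conditional density. Each comparison contributes one $\Theta$.

Let $\nu_\zeta$ be the probability that $\zeta\subset\{i,i'\}$. It equals $2/K$ for a single index, and $\sum\nu_\zeta=3$. The joint density of $Y'_u$ and $\{Z=\zeta\}$ is at most $\nu_\zeta p_\zeta$.

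Let $\hat\imath$ be any guess of an index based on $Y'_u$. Compare the conditional law of $Z$ given $Y'_u$ with the weights $\nu_\zeta/6+\frac12 1_{\zeta=\{\hat\imath\}}$. With (4.4), this bounds $X_I$ by

$$\sum_{k\in Z}(X_k+\Theta_{Z,k})+\Theta+\log6-1_{Z=\{\hat\imath\}}\log K .$$

The set $Z$ is one of three subsets of the independently chosen pair. The positive parts of all the $\Theta$ terms therefore have total mean at most 5. Also $X_i>F$ implies $Z=\{i\}$. Hence

$$EX_I^+\le EX_i^+ +F\,Q(\text{rank exceeds that of }i)-Q(X_i>F,\ \hat\imath=i)\log K+7. \tag{4.5}$$

*Recognizing an expensive move.* Put $r=s-\ell_{j+1}$. Let $\Lambda_k$ be the conditional density of the drops in $[s,u_k)$ after move $k$ alone, given $(\omega_s,\gamma_r)$. Let $\hat\imath$ be the first $k$ for which $\Lambda_k$, evaluated on $Y'_u$, exceeds $e^{F/2}$.

If $Z=\{i\}$, the tests before $i$ see unmodified drops. Were the drops after $s$ Poisson and independent of $(\omega_s,\gamma_r)$, some test on them would succeed with probability at most $Ke^{-F/2}$. The true law has relative entropy $a_1=A(r,u)-A(r,s)$ with respect to that law. By the entropy inequality, a false alarm has probability at most

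$$\frac{a_1+\log2}{F/2-\log K}\le\frac{4(a_1+1)}F .$$

Next let $r_i$ be the midpoint of interval $i$. In both densities defining $X_i$, factor out the conditional probability of the part of $\gamma$ in $[r_i,u_i)$. The move is conditionally independent of that part given $(\omega_{u_i},\gamma_{r_i})$, so these factors contribute a $\Theta$. The remaining modified density is at most $\Lambda_i\pi_{r,s}$. Thus

$$X_i\le\log\Lambda_i+\Theta+\log\frac{\pi_{r,s}}{\pi_{r,u_i}}+\log\frac{\pi_{r,u_i}}{\pi_{r_i,u_i}},$$

with the $\pi$'s evaluated on the unmodified sample. The third term is another $\Theta$. The fourth is nonnegative, with mean $a_2=A(r,u_i)-A(r_i,u_i)$. Markov's inequality now gives

$$Q(X_i>F,\ \hat\imath\ne i)\le4(a_1+a_2+2)/F, \tag{4.6}$$

where $a_2$ is averaged over $i$.

*Summing over levels.* Start the level-$J$ interval at a uniform position $s_J$ in the middle third of $W$. Descend by the uniform choices $i$, which are independent of $\omega$. Each endpoint met is within $O(T^{-1/4})$ of $s_J$ in total variation.

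The function $\bar A(\ell)=EA(s_J-\ell,s_J)$ is nondecreasing. Up to errors $O(T^{-1/4}\log T)$, averaging over positions gives

$$Ea_1=\bar A(2\ell_{j+1})-\bar A(\ell_{j+1}),\qquad Ea_2\le\bar A(2\ell_{j+1})-\bar A(\ell_j/2).$$

These ranges have bounded overlap as $j$ varies. By (4.3), $\sum_jE(a_1+a_2)\le C\log T\le C'J$. We fix $F$ so large that the right side of (4.6) averages to at most $1/10$ over the levels.

Let $\beta_j$ be the probability that the level-$j$ move is expensive. Let $\sigma_j$ be the probability that it is cheap and has rank $m+1$. Rank never decreases on passing up the line of descent, so its mean increments sum to at most $m+1$.

Choose $\eta$ so small that $3\eta\log T+C+F(m+1)\le J$. Summing (4.5) shows that $\beta_j$ averages to at most $1/10+8/70$.

By (R4), which also holds under $Q$, rank 0 has probability at most $1/10$ at every level. By the symmetry of $i$ and $i'$, the rank increases at the next level with probability at least

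$$\tfrac12\big(1-2\beta_j-\tfrac1{10}-\sigma_j\big).$$

These probabilities sum to at most $m+1\le J/F$. Hence $\sigma_j>1/3$ for some $j$. Fix such a level and a position achieving this probability.

Finally, extend the history to time $t$. As in (4.4), the cost changes by a $\Theta$, which exceeds 3 with probability at most $e^{-3}$. The modified chain is the maximizer for $\omega'$, so the density of the full history is just the density $p$ of $\omega'$. With probability at least $1/4$ we therefore have $2^m$ twins and $p(\omega')\le e^{F+3}q(\omega)$. This proves (4.2).

### Competing chains

For a run $W$, let $M_2(t)$ be the maximum, over pairs of tight chains, of their total height minus half the number of drops they share in $W$. Put

$$G(t)=2M(t)-M_2(t)\ge0 .$$

Every tight chain of height greater than $M(t)-G(t)$ meets $\gamma$ in $W$. Truncating and extending chains, and using (2.3), gives for regular $\omega$

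$$|G(t)-G(t')|\le C\mathcal E(|t-t'|),\qquad t,t'\in[T,4T]. \tag{4.7}$$

A twin $b$ raises $M_2$ by at most $3/2+o(1)$. Indeed, delete $b$ from a chain using both $b$ and $a$, and replace it by $a$ in a chain using $b$ alone. If both chains used both drops, this loses height $2+o(1)$ and saves a penalty $1/2$. In the other cases the loss is at most $1+o(1)$. Each twin therefore raises $G$ by between $1/2-o(1)$ and $2+o(1)$.

Take $T=\rho_\infty H/2+O(1)$, so that $\tau_H\approx2T$. We claim that for some $c_1\in(0,1/10)$ and every run,

$$P(G(\tau_H)\le T^{c_1})\le T^{-c_1}. \tag{4.8}$$

Write $\Pi(y)=P(G(\tau_H)\le y)$. For $T^{\eta/8}\le y\le T^{\eta/4}$, choose a power of two $n\in[4y,8y)$. For integer $t\in[T+1,4T]$, put $\mathcal I_t=(M(t-1),M(t)]$ and

$$q_t=1_{G(\tau_H)\le y}\,|\mathcal I_t\cap(H,H+1)|,$$

$$\tilde q_t=1_{y<G(\tau_H)\le20y}\,|\mathcal I_t\cap(H+n-1,H+n+2)| .$$

Both depend only on the drops up to $t$. Up to negligible errors, their expectations sum to $\Pi(y)$ and $3[\Pi(20y)-\Pi(y)]$ respectively.

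When $Eq_t\ge T^{-3}$, apply (4.2) with $q=q_t/Eq_t$ and $n$ twins. On $\mathcal S$ both configurations are regular, apart from a negligible event. The total gain differs from $n$ by less than 1, and $M(t-1)$ gains no more than $M(t)$. In both configurations $\tau_H$ is within $Cn$ of $t$. By (4.7), the new value of $G(\tau_H)$ lies in $(y,20y]$.

Thus $\tilde q_t(\omega')\ge q_t(\omega)$, and (4.2) yields $Eq_t\le CE\tilde q_t$. Summing over $t$,

$$\Pi(y)\le C[\Pi(20y)-\Pi(y)]+O(T^{-2}).$$

This inequality can be iterated a number of times proportional to $\log T$, which proves (4.8).

### Proof of (3.7)

Now set

$$\alpha=c_1/30,\qquad R=T^\alpha,\qquad\varepsilon=T^{-\alpha},\qquad n=\lfloor T^{27\alpha}\rfloor .$$

Take consecutive runs $W_0,V_1,W_1,\dots,V_n,W_n$, and choose one block in each $V_j$ uniformly and independently.

For fixed $t$, reveal all drops outside the chosen blocks, and all with $|x|>T^2$. Scan each chosen block backward in time, leaving unexamined the box of every drop found. That drop is the *owner* of the box. Given what is visible, the hidden drops are Poisson in the hidden region. Open boxes one at a time in two stages, continuing each as long as possible:

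1. Open any box whose owner violates (G1) or (G2) among the visible drops, or which holds two or more drops.
2. Open any box whose owner is not the first drop of the visible maximizer in a block that is good for the visible configuration.

The boxes still closed are disjoint. Given this exploration, each independently holds one uniform drop with probability $\pi\varepsilon^3/(1+\pi\varepsilon^3)$, and is otherwise empty. By (4.1), $M(t)$ is the visible maximum plus a sum of independent gains.

We show that many boxes stay closed. After stage 1, replace each hidden drop of $\gamma$ by its owner and merge repetitions. By (G1) and (G2) the result is a visible tight chain. By (R2), the visible maximum is from then on at least $M(t)-CnL$.

Suppose that $G(t)>CnL+1$ for every $W_j$, and that the block chosen in $V_j$ is clean for $\omega$. No drop of $\gamma$ in this block is hidden, since its owner would be awkward. The first such drop $a$ owns an empty box and satisfies (G1) and (G2) throughout.

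Every visible maximizer in stage 2 meets $\gamma$ in both $W_{j-1}$ and $W_j$. Between those meetings $\gamma$ is visible and optimal, so the two chains coincide there.

Property (G3) also persists. Take a best visible chain to $b\in B(a)$, replace $b$ by $a$, and continue along the visible maximizer. The resulting chain is within 1 of the visible maximum, so it meets $\gamma$ in $W_{j-1}$. From that meeting to $b$, the original chain is at least as good as the visible route along $\gamma$ through $a^-$. By (G3) for $\omega$, it must arrive from $a^-$. Thus $B(a)$ is never opened.

By (R4), at least $n/2$ chosen blocks are clean, outside a negligible event. Also, $|M(t)-H|\le R+1$ implies $|t-\tau_H|\le CR$ for regular $\omega$. From (4.7) and (4.8),

$$\int P(|M(t)-H|\le R+1,\ \text{fewer than }n/2\text{ closed boxes})\,dt\le CRnT^{-c_1}. \tag{4.9}$$

It remains to bound the Fourier transform of the sum of gains. Along each chord of the disc $|x_b-x_a|<\varepsilon$ we have $g''\le-2$. Van der Corput's second-derivative estimate gives $|Ee^{ikg}|\le C(|k|\varepsilon^2)^{-1/2}$. Using $1-\cos jx\le j^2(1-\cos x)$ for integer $j$, we deduce for all $k$ that

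$$E(1-\cos kg)\ge c\min(k^2\varepsilon^4,1).$$

With at least $n/2$ closed boxes, the characteristic function of the sum has modulus at most $\exp[-cn\varepsilon^3\min(k^2\varepsilon^4,1)]$.

Put $f=\kappa_{1/R}-\kappa_R$. Then $|\hat f(k)|\le CR^2k^2$, while $\int|\hat f|$ and $\sup|f|$ are $O(R)$. With at least $n/2$ closed boxes, Fourier inversion bounds the conditional mean of $f(M(t)-H)$ in modulus by $CR^2(n\varepsilon^7)^{-3/2}$. This mean vanishes unless the visible maximum is within $3n$ of $H$, which confines $t$ to within $Cn$ of $\tau_H$.

Times outside $[T,4T]$ contribute negligibly. By (2.2) and (4.9),

$$\Big|\int f(h-H)\,dN(h)\Big|\le CnR^2(n\varepsilon^7)^{-3/2}+CR^2nT^{-c_1}\le CT^{-\alpha}.$$

This proves (3.7), and hence (3.1).

## 5. LOWER BOUND ON THE DENSITY TAIL

Fix $0<b<\min(\eta,1/10)$. If (3.2) fails with $c=b$, then $\Delta(H)=O(H^b)$. We derive a contradiction.

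Put $D(t)=vt-EM(t)$, which is nonnegative by superadditivity. Restarting from the top drop at $\tau_{vt/2}$ gives

$$D(t)\le v\Delta(vt/2)+\sup_{s\le2t/3}D(s)+o(1).$$

Hence $D(t)=O(t^b)$.

Let $\sigma(t)$ be the mean absolute difference of two independent copies of $M(t)$. Apply (4.2) with $q=1$, $T=t$ and about $t^\eta$ twins. On $\mathcal S$, either the old or the new height is at least $ct^\eta$ from the median. Therefore $\sigma(t)\ge ct^\eta$.

We amplify this by concatenation, in the spirit of [10]. The variable $M(kt)$ exceeds a sum of $k$ independent copies of $M(t)$ by a nonnegative amount of mean at most $kD(t)$. Khintchine's inequality gives

$$\sigma(kt)\ge\sqrt{k/2}\,\sigma(t)-2kD(t).$$

Fix a large $k$ and iterate from a large time, where $D\ll\sigma$. We find $\sigma(t)\ge t^{0.49}$ for arbitrarily large $t$. Take such a $t=T$ and put $n=\lfloor\sqrt t\rfloor$.

Let $d\ge2$ be the least integer such that the best chain of duration $t$ leaves the disc of radius $d$ with probability at most $t^{-10}$. If $d>2$, it leaves the disc of radius $d-1$ for some regular $\omega$. Apply (2.3) to that chain and to its part after the exit. With (R3), this yields $\xi$ and $S\le Ct$ such that

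$$d-1\le|\xi|\le d,\qquad\mu(\xi,S)\le\rho_\infty S+C\mathcal E(t).$$

If $d=2$, the same holds with $|\xi|=1$ and $S=0$.

By isotropy and (R3), both $\xi$ and $-\xi$ are reached with height $S$ by time $\rho_\infty S+C\mathcal E(t)$, outside a negligible event. Let $M_x$ be the best height of a subsequent chain of duration $nt$ from $x$. Since $D\ge0$,

$$E\max(M_\xi,M_{-\xi})\le vnt+C\mathcal E(t).$$

Each of these two heights has mean $vnt-D(nt)$, so $E|M_\xi-M_{-\xi}|\le C\mathcal E(t)$. For $x=2\lceil n^{1/4}\rceil\xi$, the triangle inequality gives $E|M_x-M_0|\le t^{5/8+o(1)}$.

Start two walkers at $0$ and $x$. Each follows, $n$ times in succession, the best chain of duration $t$ confined within distance $d$ of its current position. Its total height falls short of $M_0$ or $M_x$ by a nonnegative amount of mean at most $n(D(t)+1)$. The difference $\Sigma$ of the two totals thus satisfies

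$$E|\Sigma|\le t^{5/8+o(1)}. \tag{5.1}$$

While their separation $r$ exceeds $3d$, the walkers make independent isotropic steps. By the mean-value property, $\log(r/d)$ is then a martingale. It starts at no less than $\frac14\log n$ and never exceeds $\log 3n$. So the separation stays above $3d$ throughout with probability at least $1/5$.

The increments of $\Sigma$ are martingale differences, whence $E\Sigma^2\ge cn\sigma(t)^2$. Burkholder's inequality and (2.3) give $E\Sigma^4\le Cn^2\mathcal E(t)^4$. By Hölder's inequality,

$$E|\Sigma|\ge\frac{(E\Sigma^2)^{3/2}}{(E\Sigma^4)^{1/2}}\ge t^{0.72-o(1)}.$$

This contradicts (5.1) and proves (3.2).

## 6. CONTACT STATISTICS

Almost surely each ball has exactly one support, either the wall or an earlier ball. Let $N_1(H)$ be the mean number of balls per unit area whose support is a ball of height at most $H$. The mean contact number in the bin $(h,h+\delta]$ is

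$$\bar n(h,\delta)=1+\frac{N_1(h+\delta)-N_1(h)}{N(h+\delta)-N(h)}.$$

Since $N(H)-\theta\le N_1(H)\le N(H+1)$ and $\rho$ is bounded, the slab estimate (3.4) holds for $N_1$.

Under time reversal, the height of the support becomes $M(t)$ minus the height of the first step of $\gamma$. Twins in the closed boxes of Section 4 do not alter that step. The proof of (3.7) therefore applies to $N_1$, and the $\kappa_{1/R}$ average of $dN_1$ is $\rho_\infty+O(R^{-1/3})$.

Integrating this average over slightly larger and slightly smaller bins gives

$$N_1(h+\delta)-N_1(h)=\rho_\infty\delta+O(\delta R^{-1/3}+R^{-1}).$$

With (3.1), and after decreasing $c$,

$$\bar n(h,\delta)=2+O(h^{-c})\qquad\text{uniformly for }h^{-c}\le\delta\le1. \tag{6.1}$$

This removes the damping assumption made in [1].

In summary, the layering of an off-lattice ballistic deposit dies out at least as fast as a power of the distance from the wall, both in the density and in the mean contact number. The wall nevertheless leaves a nonintegrable density tail. The constant $c$ obtained here is very small. We have not proved that a single tail exponent exists, that the tail is monotonic, or that the individual contact fractions converge. If the exponent exists, it lies in the range (3.3), consistent with the measured $p\simeq0.8$.
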